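\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\codim}{codim}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cF}{{\mathcal F}}

\title{The rigidity of homology spheres minus several faces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Delta$ be a $\Z/2\Z$-homology $(d-1)$-sphere, generically embedded in $\R^d$, and let $2\leq i\leq d/2$. Assume that no $k$ or fewer missing faces of $\Delta$ have total dimension greater than $d-i$. We prove that the weights of an affine $i$-stress can then be prescribed arbitrarily on any $k$ faces of dimension $i-1$. The bound is sharp, and the case $k=1$ proves the generic case of a conjecture of Novik and Zheng. For $i=2$ the result holds for all pseudomanifolds: if $d\geq4$ and no missing face has dimension greater than $j$, then the graph stays generically $d$-rigid after any $\lfloor (d-2)/j\rfloor$ edges are deleted.
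\end{abstract}

\section{Introduction}
This paper measures the redundancy in the generic rigidity of triangulated spheres. A \emph{$d$-embedding} of a graph or a simplicial complex is a map $p$ from its vertex set to $\R^d$. It is \emph{generic} if its coordinates are algebraically independent over $\Q$. A graph is \emph{generically $d$-rigid} if, for generic $p$, every embedding that is close enough to $p$ and has the same edge lengths is congruent to $p$. We write $G(\Delta)$ for the graph of a complex $\Delta$. The remaining definitions are given in Section 2.

The graph of a simplicial $d$-polytope is generically $d$-rigid by theorems of Gluck \cite{G} for $d=3$ and Whiteley \cite{W} for $d\geq 4$. Kalai \cite{K} extended this to connected triangulated manifolds of dimension at least three and deduced the Lower Bound Theorem. Fogelsanger \cite{F} extended it further to minimal cycles. Answering a question of Nevo and Novinsky \cite{NN}, Zheng showed that one edge can be spared when there are no large missing faces.

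\begin{theorem}[\cite{Z}]\label{thm:zheng}
Let $d\geq 4$ and let $\Delta$ be a homology $(d-1)$-sphere with no missing faces of dimension $\geq d-1$. Then $G(\Delta)-e$ is generically $d$-rigid for every edge $e$.
\end{theorem}

Cruickshank, Jackson and Tanigawa \cite{CJT} later used global rigidity to determine, for every simplicial circuit, the edges whose removal preserves rigidity. Murai, Novik and Zheng \cite{MNZ} proved the analog of Theorem \ref{thm:zheng} for simplicial polytopes with their \emph{natural} embeddings, which are given by the positions of the vertices. All of these statements concern a single edge, and it is natural to ask how many edges can be removed at once.

A second question concerns faces of higher dimension. An edge of a rigid graph is redundant exactly when some stress is nonzero on it. Lee \cite{L} and Tay, White and Whiteley \cite{TWW} introduced affine $i$-stresses, which assign weights to $(i-1)$-faces and are the classical stresses when $i=2$. Novik and Zheng proposed the following extension of Theorem \ref{thm:zheng}.

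\begin{conjecture}[{\cite[Conjecture 3.3]{NZ1}}]\label{conj}
Let $2\leq i\leq d/2$. Let $\Delta$ be a $(d-1)$-sphere with a generic embedding, or the boundary of a simplicial $d$-polytope with its natural embedding. If $\Delta$ has no missing faces of dimension $\geq d-i+1$, then every $(i-1)$-face has nonzero weight in some affine $i$-stress.
\end{conjecture}

The results above settle the case $i=2$. For larger $i$, affine stresses are studied in \cite{NZ1} under stronger hypotheses, such as flagness or the absence of missing faces of dimension $\geq d-2i+2$. For natural embeddings the conjecture can fail when $d=2i$; see Example \ref{ex:natural}, and see \cite[Section 6]{NZ2} for earlier counterexamples to conjectures of \cite{NZ1}. To our knowledge, the generic case has been open for every $i\geq 3$.

We answer both questions for generic embeddings. Let $s_k(\Delta)$ be the largest possible sum of the dimensions of at most $k$ distinct missing faces of $\Delta$. Our main result is that for a $\Z/2\Z$-homology $(d-1)$-sphere $\Delta$ and $2\leq i\leq d/2$, the condition
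\[s_k(\Delta)\leq d-i\]
allows one to prescribe the weights of an affine $i$-stress arbitrarily on any $k$ faces of dimension $i-1$. The case $k=1$ is the generic case of Conjecture \ref{conj}. For $i=2$ we prove the result for all simplicial circuits, a class that contains the homology spheres over every field. It then says that $G(\Delta)$ minus any $k$ edges is generically $d$-rigid. For instance, any $d-2$ edges can be deleted from a flag $(d-1)$-pseudomanifold with $d\geq4$. The bound is optimal on every join of boundaries of simplices.

The proof builds on the method of anisotropy in characteristic two, due to Papadakis and Petrotou \cite{PP} and developed in \cite{APP,KX}. That method differentiates an identity with respect to the coefficients of generic linear forms. We show that it still gives information when these coefficients satisfy a limited number of relations. This bounds the codimension of the non-Lefschetz locus (in the sense of \cite{BMMN}) of the face ring, and the theorem follows by a dimension count.

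In Section 2 we recall stresses and the degree map and prove three lemmas. Section 3 contains the proof of the main result (Theorem \ref{thm:main}), followed by examples showing that its hypotheses are needed.

\section{Preliminaries}
Let $\Delta$ be a $(d-1)$-dimensional simplicial complex on a set $V$ of $n$ vertices. A \emph{missing face} of $\Delta$ is a minimal subset $M\subseteq V$ that is not a face, and its dimension is $|M|-1\geq 1$. We write $s_k=s_k(\Delta)$. Thus $0=s_0\leq s_1\leq\cdots$, and $s_{k-1}<s_k$ whenever $\Delta$ has at least $k$ missing faces. The \emph{star} of a face $H$ consists of the faces $\tau$ with $\tau\cup H\in\Delta$, and its \emph{link} consists of those that are also disjoint from $H$. We call $\Delta$ a \emph{homology sphere} over a field if the link of every face $H$, including $H=\emptyset$, has the homology of a $(d-1-|H|)$-sphere over that field.

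We say that $\Delta$ is a \emph{cycle} if it is pure and every \emph{ridge}, that is, every $(d-2)$-face, lies in an even number of facets. A cycle is a \emph{circuit} if no proper nonempty subset of its facets generates a cycle. The top homology of a circuit over any field of characteristic two is spanned by the sum of all facets. Every pseudomanifold (a pure, strongly connected complex in which each ridge lies in exactly two facets) is a circuit. In particular, so is every homology sphere of positive dimension, over any field.

For a field $L$, let $S=L[x_v:v\in V]$, and let $S_D$ be its part of degree $D$. Put $x_F=\prod_{v\in F}x_v$. The ideal $I_\Delta$ is generated by the monomials $x_M$ of the missing faces, and $L[\Delta]=S/I_\Delta$. For a linear functional $\psi:S_D\to L$ and $g\in S_e$, let $g\psi$ be the functional $h\mapsto\psi(gh)$ on $S_{D-e}$. Given linear forms $\Theta=(\theta_1,\dots,\theta_d)$, a \emph{linear $D$-stress} is a functional on $S_D$ that vanishes on the degree $D$ part of $I_\Delta+(\Theta)$. If $\psi$ is a linear stress, then so is $g\psi$. We call $\Theta$ an \emph{l.s.o.p.} if $L[\Delta]/(\Theta)$ is finite-dimensional.

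A $d$-embedding $p$ gives the real forms $\theta_t=\sum_v p(v)_tx_v$ and $\ell=\sum_v x_v$. An \emph{affine $i$-stress} is a linear $i$-stress $\omega$ with $\ell\omega=0$, and the \emph{weight} of an $(i-1)$-face $F$ is $\omega(x_F)$. This is the definition in \cite{L}, with a polynomial replaced by the functional that it defines by differentiation. We call a set $\cF$ of $(i-1)$-faces \emph{free} if every function $\cF\to\R$ is given by the weights of some affine $i$-stress. Equivalently, the monomials $x_F$, $F\in\cF$, are linearly independent in $\R[\Delta]/(\Theta,\ell)$.

For $i=2$, the condition $\ell\omega=0$ expresses the values $\omega(x_u^2)$ in terms of the weights. The other conditions then become $\sum_v\omega(x_ux_v)(p(u)-p(v))=0$ for all $u$. So affine $2$-stresses are the linear dependencies among the rows of the rigidity matrix of $G(\Delta)$. By \cite{AR}, a graph on $n>d$ vertices is generically $d$-rigid if and only if this matrix has rank $dn-\binom{d+1}{2}$ for generic $p$.

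The missing faces enter our argument only through the next lemma, which is a form of the classical degree bound for complete intersections.

\begin{lemma}\label{lm:macaulay}
Let $L$ be infinite, let $\Theta$ be an l.s.o.p., and let $\psi\neq0$ be a linear $D$-stress with $D\geq1$. If $e=\dim_L\{z\psi:z\in S_1\}$, then $D\leq s_e$.
\end{lemma}
\begin{proof}
The space $N=\{z\in S_1:z\psi=0\}$ contains $\Theta$, and $\bar S=S/(N)$ is a polynomial ring in $e$ variables. Let $\bar I$ be the image of $I_\Delta$ in $\bar S$. Then $\bar S/\bar I$ is finite-dimensional. It is nonzero in degree $D$ because $\psi$ descends to it.

Let $j_1\geq j_2\geq\cdots$ be the dimensions of the missing faces. By Krull's height theorem there are at least $e$ of them. Moreover, for $t\leq e$ the generators of $\bar I$ of degree at most $j_t+1$ generate an ideal of height at least $e-t+1$, since at most $t-1$ generators have been omitted. Hence, for $t=e,e-1,\dots,1$ in turn, we can choose a form of degree $j_t+1$ in $\bar I$ that avoids the minimal primes of the ideal of the forms already chosen. These forms are a regular sequence, and the quotient by them vanishes above degree $j_1+\dots+j_e=s_e$.
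\end{proof}

We now pass to characteristic two. Assume that $\Delta$ is a cycle. Let $K=\F_2(a_{tv}:1\leq t\leq d,\ v\in V)$, where the $a_{tv}$ are indeterminates, and let $\theta_t=\sum_va_{tv}x_v$. For a $d$-subset $\sigma\subseteq V$, let $[\sigma]=\det(a_{tv})_{v\in\sigma}$. Over every extension $L$ of $K$, the sequence $\Theta$ is an l.s.o.p., and the monomials $x_\sigma$ of the facets span $(L[\Delta]/(\Theta))_d$; see \cite[Section III.2]{S}. There is a linear $d$-stress $\mu$, called the \emph{degree map}, such that
\[\mu(x_\sigma)=1/[\sigma]\quad\text{for every facet }\sigma.\]
We recall its standard construction; see \cite{APP,KX}. Take indeterminates $z_1,\dots,z_d$, let $X_\sigma$ be the solution of the system $\theta_t(X)=z_t$ that is supported on $\sigma$, and set
\[\mu(g)=\sum_{\sigma\text{ facet}}\frac{g(X_\sigma)}{[\sigma]\prod_{v\in\sigma}X_{\sigma,v}}.\]
As a function of $z$, this sum has at most simple poles along the hyperplanes spanned by the ridges. The facets through a ridge contribute equal residues, and these cancel. So for homogeneous $g$ the sum is a form of degree $\deg g-d$ in $z$. It is a constant if $\deg g=d$ and zero if $\deg g<d$, and the stated properties follow.

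Let $A=\bigoplus_{t=0}^dA_t$ be the quotient of $K[\Delta]/(\Theta)$ with $A_t=S_t/\{g\in S_t:g\mu=0\}$. We use the same letters after extending scalars. If $\Delta$ is a $\Z/2\Z$-homology sphere, then $K[\Delta]$ is Gorenstein \cite[Section II.5]{S}, and so $A=K[\Delta]/(\Theta)$.

For a functional $\psi:S_D\to L$, define an $L$-linear functional $\psi^{[2]}:S_{2D}\to L$ as follows. It sends $x^{2\alpha}$ to $\psi(x^\alpha)^2$, and it sends every monomial that is not a square to zero. This construction commutes with field extensions. Let $\Der L$ be the space of derivations of $L$, acting on $S$ coefficientwise. Squaring is additive, and derivations annihilate squares. Hence for homogeneous $g$, $h\in S_{2D}$ and $\partial\in\Der L$,
\begin{equation}\label{eq:rules}
(g\psi)^{[2]}=g^2\psi^{[2]},\qquad \partial\bigl(\psi^{[2]}(h)\bigr)=\psi^{[2]}(\partial h).
\end{equation}

The next lemma is the Parseval--Rayleigh identity of Adiprasito, Papadakis and Petrotou; see \cite{Ka} for an exposition and \cite{KLS} for related identities. We include the short proof, as in \cite{Ka}.

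\begin{lemma}\label{lm:parseval}
For every $g\in S_d$ we have $\mu(g)=\mu^{[2]}(\theta_1\cdots\theta_d\,g)$.
\end{lemma}
\begin{proof}
As a function of $g$, the right-hand side vanishes on $(I_\Delta)_d$. It also vanishes on $\theta_tS_{d-1}$, since $\theta_t^2\mu^{[2]}=(\theta_t\mu)^{[2]}=0$. It therefore suffices to take $g=x_\sigma$ for a facet $\sigma$. The only monomial of degree $d$ whose product with $x_\sigma$ is a square is $x_\sigma$ itself. Its coefficient in $\theta_1\cdots\theta_d$ is a permanent, which equals $[\sigma]$ in characteristic two. So the right-hand side is $[\sigma]\mu(x_\sigma)^2=\mu(x_\sigma)$.
\end{proof}

Finally, we need a measure of how far some linear forms are from being generic. The \emph{deficiency} of $\lambda_1,\dots,\lambda_r\in S_1$ over $L$ is the codimension $\delta_L(\lambda_1,\dots,\lambda_r)$ of the subspace
\[T=\{(\partial\lambda_1,\dots,\partial\lambda_r):\partial\in\Der L\}\subseteq S_1^{\,r}.\]

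\begin{lemma}\label{lm:deficiency}
Let $L$ have characteristic two and let $\delta=\delta_L(\lambda_1,\dots,\lambda_r)$.
\begin{enumerate}
\item If the $rn$ coefficients of $\lambda_1,\dots,\lambda_r$ generate $L$ over $\F_2$, and $L$ has transcendence degree $rn-\rho$, then $\delta=\rho$.
\item Adjoining a square root to $L$ increases $\delta$ by at most one.
\item Appending a form whose coefficients are new indeterminates does not increase $\delta$.
\item The space $U=\{\partial\lambda_r:\partial\in\Der L,\ \partial\lambda_1=\dots=\partial\lambda_{r-1}=0\}$ has codimension $\delta-\delta_L(\lambda_1,\dots,\lambda_{r-1})$ in $S_1$. If $\delta>0$, the forms can be ordered so that $U\neq S_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
In part 1, $L$ is separably generated over the perfect field $\F_2$, so $\dim\Der L=rn-\rho$. A derivation is determined by its values on generators, so $\dim T=rn-\rho$. For part 2, the derivations with $\partial c=0$ form a subspace of codimension at most one, and each of them extends to $L(\sqrt c)$. For part 3, a derivation extends to new indeterminates with arbitrary values. In part 4, $U$ is the kernel of the projection of $T$ to the first $r-1$ factors. If $U=S_1$ for every ordering, then $T$ contains every factor of $S_1^{\,r}$, and so $\delta=0$.
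\end{proof}

\section{Proof of the main theorem}
Until Theorem \ref{thm:main}, $\Delta$ is a $(d-1)$-dimensional cycle, all fields are extensions of $K$, and linear stresses are taken with respect to the generic forms $\Theta$. The first proposition is the key step. Its conclusion $\delta\geq1$ is the usual anisotropy argument of \cite{PP,APP,KX}. The bound involving $s_\delta$ is the new ingredient.

\begin{proposition}\label{prop:key}
Let $\psi$ be a linear $D$-stress over $L$. Let $f\in S_q$ be a linear combination of squarefree monomials whose coefficients are squares in $L$, and assume that $x_F\psi\neq0$ for some monomial $x_F$ occurring in $f$. Let $\lambda_1,\dots,\lambda_r$ be linear forms of deficiency $\delta$, where $r<2D-q$, and assume that
\begin{equation}\label{eq:hyp}
\psi^{[2]}(f\lambda_1\cdots\lambda_r\,g)=0\quad\text{for all }g\in S_{2D-q-r}.
\end{equation}
Then $\delta\geq1$ and $D-q\leq s_\delta$.
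\end{proposition}
\begin{proof}
We use induction on $D$, for all fields $L$ at once. By Lemma \ref{lm:deficiency}(3) we may append forms with indeterminate coefficients. So we assume that $r=2D-q-1$, and then $g$ ranges over $S_1$. Note that $\partial f=0$ for every derivation $\partial$.

Suppose that $\delta=0$. Then for all $t$ and $v$ there is a derivation that sends $\lambda_t$ to $x_v$ and annihilates the other forms. Take $g$ to be a variable in (\ref{eq:hyp}), and apply such derivations for $t=1,\dots,r$ in turn. By (\ref{eq:rules}), we get $\psi^{[2]}(fh)=0$ for every monomial $h$ of degree $2D-q$. For $h=x_Fx^{2\alpha}$, only the term $x_F$ of $f$ contributes, and so $\psi(x_Fx^\alpha)=0$. Hence $x_F\psi=0$, a contradiction. Thus $\delta\geq1$.

A cycle has a missing face, so $s_\delta\geq1$. Assume to the contrary that $D-q>s_\delta$. Then $D-q\geq2$ and $r\geq3$. By Lemma \ref{lm:macaulay}, applied to $x_F\psi$, the number $e=\dim\{zx_F\psi:z\in S_1\}$ satisfies $s_e\geq D-q>s_\delta$. Therefore $e>\delta$. It also follows that $\Delta$ has more than $\delta$ missing faces, so $s_{\delta-1}<s_\delta$. Put
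\begin{align*}
U&=\{\partial\lambda_r:\partial\lambda_1=\dots=\partial\lambda_{r-1}=0\},&\rho&=\codim U,\\
U'&=\{\partial\lambda_{r-1}:\partial\lambda_1=\dots=\partial\lambda_{r-2}=0\},&\rho'&=\codim U'.
\end{align*}
By Lemma \ref{lm:deficiency}(4), we may assume that the forms are ordered so that $\rho\geq1$, and we have
\begin{equation}\label{eq:drop}
\delta_L(\lambda_1,\dots,\lambda_{r-2})=\delta-\rho-\rho'\geq0.
\end{equation}

Let $P=f\lambda_1\cdots\lambda_{r-2}$. We differentiate the equations $\psi^{[2]}(P\lambda_{r-1}\lambda_rx_v)=0$ using the derivations in the definition of $U$. This gives $\psi^{[2]}(P\lambda_{r-1}zx_v)=0$ for all $z\in U$ and $v\in V$. By linearity, $\psi^{[2]}(P\lambda_{r-1}z^2)=0$. The coefficients of $z^2$ are squares, so we can differentiate again, now using the derivations in the definition of $U'$. We obtain
\begin{equation}\label{eq:second}
\psi^{[2]}(Pz^2y)=0\quad\text{for all }z\in U\text{ and }y\in U'.
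\end{equation}

Next we find a form $z$ for which (\ref{eq:second}) holds for all $y\in S_1$. Since $e-\rho>\delta-\rho\geq\rho'$, there are $z_0,\dots,z_{\rho'}\in U$ such that the stresses $z_bx_F\psi$ are linearly independent. By (\ref{eq:second}), the $\rho'+1$ functionals $\gamma_b:y\mapsto\psi^{[2]}(Pz_b^2y)$ factor through the $\rho'$-dimensional space $S_1/U'$. Hence there is a relation $\sum_bc_b\gamma_b=0$ with $c_b\in L$ in which one of the $c_b$ equals $1$. Set
\[L'=L(\sqrt{c_0},\dots,\sqrt{c_{\rho'}}),\qquad z=\sum_b\sqrt{c_b}\,z_b,\qquad\psi'=z\psi.\]
Then $\psi'$ is a linear $(D-1)$-stress over $L'$, and $x_F\psi'\neq0$ by the choice of the $z_b$. Since $z^2=\sum_bc_bz_b^2$, equation (\ref{eq:rules}) shows that for every linear form $y$,
\[(\psi')^{[2]}(f\lambda_1\cdots\lambda_{r-2}\,y)=\sum_bc_b\gamma_b(y)=0.\]
So the inductive hypothesis applies to $\psi'$, $f$ and $\lambda_1,\dots,\lambda_{r-2}$.

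At most $\rho'$ square roots were adjoined. By (\ref{eq:drop}) and Lemma \ref{lm:deficiency}(2), the deficiency of $\lambda_1,\dots,\lambda_{r-2}$ over $L'$ is at most $\delta-\rho\leq\delta-1$. Thus $D-1-q\leq s_{\delta-1}\leq s_\delta-1$, which contradicts $D-q>s_\delta$.
\end{proof}

Our first application is to the non-Lefschetz locus of $A$. Let $\bar K$ be an algebraic closure of $K$.

\begin{proposition}\label{prop:locus}
Let $1\leq i\leq d/2$ and assume that $s_k\leq d-i$. Let $Z$ be the set of linear forms $\ell$ over $\bar K$ for which $\cdot\ell:A_{i-1}\to A_i$ is not injective. Then $Z$ has codimension greater than $k$ in the space of all linear forms.
\end{proposition}
\begin{proof}
The set $Z$ is a closed cone defined over $K$. Take a $K$-irreducible component of $Z$, of codimension $\rho$. Let $L$ be its function field, and let the linear form $\ell$ over $L$ be its generic point. The coefficients of $\theta_1,\dots,\theta_d,\ell$ generate $L$ over $\F_2$, and $L$ has transcendence degree $(d+1)n-\rho$. By Lemma \ref{lm:deficiency}(1), these $d+1$ forms have deficiency $\rho$.

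There is a form $u$ of degree $i-1$ over $L$ with $u\mu\neq0$ and $\ell u\mu=0$. Then $\psi=u\mu$ is a nonzero linear stress of degree $D=d-i+1$, and $d+1<2D$ because $d\geq2i$. By (\ref{eq:rules}) and Lemma \ref{lm:parseval}, for every $g\in S_{d-2i+1}$,
\[\psi^{[2]}(\theta_1\cdots\theta_d\,\ell g)=\mu^{[2]}(\theta_1\cdots\theta_d\,\ell u^2g)=\mu(\ell u^2g)=0.\]
Proposition \ref{prop:key} with $f=1$ gives $s_\rho\geq d-i+1>s_k$. Hence $\rho>k$.
\end{proof}

We can now prove the characteristic two version of the main theorem, which holds for all cycles.

\begin{proposition}\label{prop:char2}
Let $1\leq i\leq d/2$, let $k\geq1$, and assume that $s_k\leq d-i$. Let $\cF$ be a set of $k$ faces of dimension $i-1$, and let $\ell$ be a linear form whose coefficients are new indeterminates. Then $\cdot\ell:A_{i-1}\to A_i$ is injective, and the monomials $x_F$, $F\in\cF$, are linearly independent in $A_i/\ell A_{i-1}$.
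\end{proposition}
\begin{proof}
We first show that these monomials are independent in $A_i$. Lemma \ref{lm:macaulay}, applied to $\mu$, shows that the dimensions of all the missing faces add up to at least $d$. So there are more than $k$ missing faces, and $s_{k-1}<s_k\leq d-i$.

Suppose that $f\mu=0$, where $f=\sum_{F\in\cF}c_Fx_F$, all $c_F$ lie in $K$, and one of them equals $1$. Adjoin square roots of the other $k-1$ coefficients. Over the resulting field, $\Theta$ has deficiency at most $k-1$ by Lemma \ref{lm:deficiency}(1,2). By Lemma \ref{lm:parseval}, $\mu^{[2]}(f\theta_1\cdots\theta_d\,g)=\mu(fg)=0$ for all $g\in S_{d-i}$. Also $x_F\mu\neq0$, since $F$ lies in a facet. Proposition \ref{prop:key} with $\psi=\mu$, $q=i$ and $r=D=d$ gives $d-i\leq s_{k-1}$, a contradiction.

Thus the monomials $x_F$ span a $k$-dimensional subspace $W\subseteq A_i$. It remains to show that the map
\[A_{i-1}\oplus W\to A_i,\qquad(u,w)\mapsto\ell u+w,\]
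is injective. This amounts to the nonvanishing of some maximal minor, so it suffices to find one linear form $\ell$ over $\bar K$ for which it holds. We work over $\bar K$ from now on.

By Proposition \ref{prop:locus}, there is a $(k+1)$-dimensional space $\Lambda$ of linear forms that meets $Z$ only at $0$. Suppose that the map above is not injective for any $\ell\in\Lambda$. Since $\dim\ell A_{i-1}$ is constant on $\Lambda\setminus\{0\}$, the set
\[X=\{([\ell],[w])\in\PP(\Lambda)\times\PP(W):w\in\ell A_{i-1}\}\]
is closed. By assumption it projects onto $\PP(\Lambda)$, so $\dim X\geq k>\dim\PP(W)$. Hence some fiber of $X\to\PP(W)$ has positive dimension. In other words, there are a nonzero $w\in W$ and an irreducible projective curve $C\subseteq\PP(\Lambda)$ such that $w\in\ell A_{i-1}$ for all $[\ell]\in C$.

For such $\ell$ there is a unique $u(\ell)\in A_{i-1}$ with $w=\ell\,u(\ell)$. By Cramer's rule, near each point of $C$ the coordinates of $u(\ell)$ are ratios of homogeneous polynomials, of degree $-1$ and with nonvanishing denominator. They are therefore global sections of $\mathcal O_C(-1)$, and so they are zero. This gives $w=0$, a contradiction.
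\end{proof}

It remains to return to characteristic zero. As in \cite{KX}, this is done by comparing ranks.

\begin{theorem}\label{thm:main}
Let $2\leq i\leq d/2$ and $k\geq1$. Let $\Delta$ be a $\Z/2\Z$-homology $(d-1)$-sphere or, if $i=2$, any $(d-1)$-dimensional circuit. Give $\Delta$ a generic $d$-embedding, and assume that $s_k(\Delta)\leq d-i$. Then every set $\cF$ of $k$ faces of dimension $i-1$ is free. If $i=2$, the graph $G(\Delta)-\cF$ is generically $d$-rigid.
\end{theorem}
\begin{proof}
Let $\theta_t=\sum_va_{tv}x_v$ for $1\leq t\leq d+1$, where the $a_{tv}$ are indeterminates over $\Z$. Consider the map
\[(u_1,\dots,u_{d+1})\mapsto\theta_1u_1+\dots+\theta_{d+1}u_{d+1}\]
from $d+1$ copies of the degree $i-1$ part of the face ring to its degree $i$ part. Let $M$ be its matrix in the monomial bases, and let $M'$ be obtained from $M$ by deleting the rows $x_F$, $F\in\cF$. Both have entries in $\Z[a_{tv}]$. Denote their ranks over $\Q(a_{tv})$ by $r_0,r_0'$, and their ranks over $\F_2(a_{tv})$ by $r_2,r_2'$.

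Over either field, the monomials $x_F$ are independent in the cokernel of $M$ if and only if $M$ and $M'$ have the same rank. The substitution $x_v\mapsto x_v/a_{d+1,v}$ turns $\theta_{d+1}$ into $\sum_vx_v$ and turns $\theta_1,\dots,\theta_d$ into the forms of a generic embedding. Thus $\cF$ is free if and only if $r_0'=r_0$.

In characteristic two, $A_i/\theta_{d+1}A_{i-1}$ is a quotient of the cokernel of $M$. So Proposition \ref{prop:char2} gives $r_2'=r_2$. Reduction modulo two cannot increase a rank, and hence
\[r_0\geq r_0'\geq r_2'=r_2.\]
Claims \ref{cl:sphere} and \ref{cl:circuit} below show that $r_0\leq r_2$. All of these ranks are therefore equal, and $\cF$ is free.

Now let $i=2$, and let $f_1$ be the number of edges of $\Delta$. The matrix $M'$ has $n+f_1-k$ rows, and by Claim \ref{cl:circuit} its rank is $(d+1)n-\binom{d+1}{2}$. Its cokernel is dual to the space of affine $2$-stresses that vanish on $\cF$, which is the space of row dependencies of the rigidity matrix of $G(\Delta)-\cF$. That matrix has $f_1-k$ rows, so its rank is $dn-\binom{d+1}{2}$, as required.
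\end{proof}

\begin{claim}\label{cl:sphere}
If $\Delta$ is a $\Z/2\Z$-homology sphere, then $r_0\leq r_2$.
\end{claim}
\begin{proof}
By the universal coefficient theorem, $\Delta$ is also a homology sphere over $\Q$. So its face ring is Cohen--Macaulay in both characteristics. In both cases the degree $t$ part of its quotient by $\theta_1,\dots,\theta_d$ has dimension $h_t$, the $t$-th $h$-number of $\Delta$; see \cite[Chapter II]{S}. The cokernel of $M$ therefore has dimension at least $h_i-h_{i-1}$ in characteristic zero. In characteristic two the cokernel is $A_i/\theta_{d+1}A_{i-1}$, which has dimension exactly $h_i-h_{i-1}$ by Proposition \ref{prop:char2}.
\end{proof}

\begin{claim}\label{cl:circuit}
If $i=2$ and $\Delta$ is a circuit, then $r_0\leq(d+1)n-\binom{d+1}{2}\leq r_2$.
\end{claim}
\begin{proof}
The matrix $M$ has $(d+1)n$ columns, and the Koszul relations among $\theta_1,\dots,\theta_{d+1}$ give $\binom{d+1}{2}$ independent vectors in its kernel. This proves the first inequality. For the second we work over $\F_2(a_{tv})$ and show that the kernel contains nothing else.

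Let $E$ be the span of $\theta_1,\dots,\theta_d$. We first check that a linear form $u$ with $u\mu=0$ lies in $E$. For each facet $\sigma$, let $\varphi_\sigma\in E$ be the unique form whose coefficients agree with those of $u$ on $\sigma$. Fix a ridge $\tau$, and choose $\varphi\in E$ that agrees with $u$ on $\tau$. Let $\theta_\tau\in E$ be the form whose coefficient at $x_v$ is $0$ for $v\in\tau$ and $[\tau\cup\{v\}]$ otherwise. If $\sigma=\tau\cup\{v\}$ is a facet, then $\varphi_\sigma=\varphi+c_\sigma\theta_\tau$, where $c_\sigma[\sigma]$ is the coefficient of $x_v$ in $u-\varphi$. Hence
\[\sum_{\sigma\supset\tau}c_\sigma=\mu\bigl((u-\varphi)x_\tau\bigr)=0.\]
As $\tau$ lies in an even number of facets, it follows that $\sum_{\sigma\supset\tau}\varphi_\sigma=0$. So $(\varphi_\sigma)$ is a top-dimensional homology class with coefficients in $E$. Since $\Delta$ is a circuit, all the $\varphi_\sigma$ are equal, and thus $u\in E$.

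Now let $(u_1,\dots,u_{d+1})$ be in the kernel of $M$. Then $\theta_{d+1}u_{d+1}=0$ in $A_2$. By Proposition \ref{prop:char2}, $u_{d+1}\mu=0$, and so $u_{d+1}\in E$. The $d+1$ forms play symmetric roles, so for every $t$ we can write $u_t=\sum_{t'}b_{tt'}\theta_{t'}$. The quadratic form $Q(y)=\sum_{t,t'}b_{tt'}y_ty_{t'}$ satisfies $Q(\theta_1,\dots,\theta_{d+1})=0$ in the face ring.

Set the variables outside a facet $\sigma$ equal to zero. We see that $Q$ vanishes on the hyperplane spanned by the vectors $(a_{1v},\dots,a_{d+1,v})$, $v\in\sigma$. Distinct facets give distinct hyperplanes, and there are more than two facets. Hence $Q=0$. This means that the matrix $(b_{tt'})$ is alternating, so $(u_1,\dots,u_{d+1})$ is a Koszul relation.
\end{proof}

If no missing face has dimension greater than $j$, then $s_k\leq kj$. This yields the following statements. The second one contains Theorem \ref{thm:zheng} as the case $j=d-2$.

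\begin{corollary}\label{cor}
Let $d\geq4$, and let $\Delta$ be a $(d-1)$-dimensional complex with no missing faces of dimension greater than $j$.
\begin{enumerate}
\item If $\Delta$ is a generically embedded $\Z/2\Z$-homology sphere and $2\leq i\leq d/2$, then any $\lfloor(d-i)/j\rfloor$ faces of dimension $i-1$ form a free set. In particular, Conjecture \ref{conj} holds for generic embeddings.
\item If $\Delta$ is a circuit, then $G(\Delta)$ remains generically $d$-rigid after the deletion of any $\lfloor(d-2)/j\rfloor$ edges.
\end{enumerate}
\end{corollary}

We close by showing that the numerical hypothesis is sharp and that genericity is needed.

\begin{example}\label{ex:sharp}
Let $\Delta$ be the join of the boundaries of simplices of dimensions $j_1\geq\dots\geq j_m\geq1$, where $j_1+\dots+j_m=d$. It has $d+m$ vertices, and its missing faces are the vertex sets $M_1,\dots,M_m$ of the simplices. Let $k$ be the least integer with $s_k>d-i$. By Theorem \ref{thm:main}, every set of fewer than $k$ faces of dimension $i-1$ is free. We show that some set of at most $k$ such faces is not.

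Since $j_{k+1}+\dots+j_m=d-s_k\leq i-1$, there is a face $H$ with $i-1$ vertices that contains all but one vertex of $M_t$ for every $t>k$. The star of $H$ has $d+k'$ vertices for some $1\leq k'\leq k$. For an affine $i$-stress $\omega$, the numbers $\omega(x_Hx_v)$ form an affine dependence among these vertices. Such dependences form a space of dimension $k'-1$. So no $k'$ faces of the form $H\cup\{v\}$ are free, and there are $d-i+1+k'$ faces of this form. For $i=2$, deleting $k'$ edges at the vertex $H$ leaves it with degree $d-1$, and the graph is no longer rigid. Taking $j_1=\dots=j_{m-1}=j\geq j_m$ shows that both bounds in Corollary \ref{cor} are attained for all $d$, $i$ and $j\leq d-i$.
\end{example}

\begin{example}\label{ex:natural}
Place the simplices of Example \ref{ex:sharp} in complementary subspaces of $\R^d$, each with its barycenter at the origin. This is a natural embedding of $\Delta$. The forms $\Theta$ identify all the variables of $M_t$ with a single variable $y_t$, and
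\[\R[\Delta]/(\Theta)=\R[y_1,\dots,y_m]/(y_1^{j_1+1},\dots,y_m^{j_m+1}).\]
For three triangles, $\ell$ is a multiple of $y_1+y_2+y_3$, which divides $y_1^3+y_2^3+y_3^3-3y_1y_2y_3$. So a $2$-face with one vertex in each triangle has weight zero in every affine $3$-stress, although $s_1=2\leq d-3$ (compare \cite[Section 6]{NZ2}). For four segments, $(y_1+y_2)^2\equiv(y_3+y_4)^2$ modulo $\ell$, and so $y_1y_2\equiv y_3y_4$. Thus the regular $4$-dimensional cross-polytope has two edges that do not form a free set, although $s_2=2=d-2$.
\end{example}

Both embeddings in Example \ref{ex:natural} have $d=2i$. Our method relies on genericity, and it leaves open the case of Conjecture \ref{conj} in which the embedding is natural and $3\leq i<d/2$.

\end{document}
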